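\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}{Construction}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\pass}{pass}
\DeclareMathOperator{\clip}{clip}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Stop}{\mathsf{stop}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}

\begin{document}

\title{Systematic Codes at the Gilbert--Varshamov Bound via Robust Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Gabrys, and Farnoud showed that every explicit channel with polynomially many confusable inputs has an efficient systematic code whose redundancy is twice the Gilbert--Varshamov bound. We improve this theorem in three ways. i) For $k$ insertions, deletions, substitutions, or short substring edits, we remove the factor of two and obtain redundancy $(2k+o(1))\log n$. Construction, encoding, and decoding take deterministic polynomial time, use no advice, and work for every message. ii) The syndromes are nested, so passing from $a$ to $b$ errors costs $(2(b-a)+o(1))\log n$ further bits. iii) For an arbitrary channel with $r$ outputs per input and $v$ inputs per output, we obtain redundancy about $(m+1)\log r+(1+1/m)\log v$ for any fixed integer $m$, and about $2\log r+\log v$ given a table that does not depend on the channel. The main tool is a partition of strings into blocks that edits can change only locally, once a hint of $(1+o(1))\log n$ bits is fixed.
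\end{abstract}

\section{Introduction}

A systematic code sends a message $x$ unchanged, together with a syndrome $\Phi(x)$. This form is forced in file synchronization, where the sender does not choose the file. It is also demanding. An ordinary code is one large independent set of the confusion graph, whereas $\Phi$ must properly color the whole graph.

A graph of maximum degree $\Delta$ has a coloring with $\Delta+1$ colors, which gives the Gilbert--Varshamov (GV) redundancy $\log(\Delta+1)$. The main theorem of Li, Gabrys, and Farnoud~\cite[Theorem~2]{LGF} is an efficient version with twice this redundancy: if $\Delta=\poly(n)$ and neighbors can be listed in polynomial time, then some proper coloring with $2\log\Delta+O(\log\log n)$ bits can be evaluated at any one vertex in polynomial time. For $k$ edits the leading term is $4k\log n$. Explicit edit codes have since reached and passed the GV bound~\cite{BWHV,GSY,XC,EnGadB}. However, these codes select or transform the word to be protected, and they do not give short syndromes for arbitrary words.

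In this work we attain the GV bound with an explicit coloring, for every channel that makes a constant number of short substring edits. We also lower the redundancy for general channels in which an output has many preimages.

\subsection{Our Approach}

A color in~\cite{LGF} consists of a hash value and the name of a hash function that is good for $x$, and each part has about $\log\Delta$ bits. For substitutions no name is needed. The possible differences $x-x'$ form a set of polynomial size that does not depend on $x$, so a single parity-check matrix can be found greedily. A deletion moves all later symbols, and then the difference depends on all of $x$.

We recover the situation for substitutions by cutting $x$ into blocks at points that move with its content. A cut is placed by an \emph{anchor}, which is a level crossing of a statistic that one edit can barely change. Choosing the statistic and the level is a discrete decision, and an edit may flip a decision that is close to a tie. There can be $n^{1-o(1)}$ such decisions, and all of them must be stable at once.

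To achieve this we arrange the decisions in a tree of slowly growing arity $g$. Given its own seed, a node chooses seeds for its children by maximizing a perturbed sum of their stability margins. An edit has an appreciable effect on only two terms of this sum. Each level therefore loses a factor $O(\log g)$ in stability, where a union bound would lose a factor $g$, and the whole tree loses $n^{o(1)}$. The number of seeds grows by a factor $g^{1+o(1)}$ per level. The encoder finds a stable root seed by exhaustive search and sends it as a \emph{hint} of $(1+o(1))\log n$ bits.

Two confusable words with the same hint differ, up to a small error, by one of $n^{2k+o(1)}$ known sparse patterns. A greedy choice of columns in the manner of Varshamov~\cite{Var} detects these patterns with $(2k-1+o(1))\log n$ bits. This saving of $\log n$ pays for the hint.

\subsection{Our Results}

As in~\cite{LGF}, a \emph{synchronization channel} corrupts $x$ and delivers $\Phi(x)$ intact. An \emph{$l$-substring edit} replaces a substring of length at most $l$ by a word of length at most $l$. The case $l=1$ gives insertions, deletions, and substitutions, which we call \emph{edits}. The case $l=2$ includes adjacent transpositions.

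\subsubsection*{Codes at the GV Bound} Our main result is proved in Sections~\ref{sec:part} and~\ref{sec:codes}.

\begin{theorem}\label{thm:main}
Fix $k\ge1$ and suppose $l\log q=o(\log n)$. A deterministic $\poly(n)$-time algorithm computes a function $\Phi:\Sigma_q^n\to\Sigma_2^\rho$, where $\rho=(2k+o(1))\log n$, such that
\[
\{(x,\Phi(x)):x\in\Sigma_q^n\}
\]
corrects $k$ $l$-substring edits over the synchronization channel, with deterministic $\poly(n)$-time decoding. Moreover, for each $1\le a\le k$, the first $(2a+o(1))\log n$ bits of $\Phi(x)$ suffice to correct $a$ such errors.
\end{theorem}

This channel has $\Delta=n^{2k+o(1)}$, so $\rho=(1+o(1))\log\Delta$. The last assertion concerns incremental synchronization. A receiver who holds the syndrome for $a$ errors needs $(2(b-a)+o(1))\log n$ more bits to correct $b\le k$ errors. The corresponding bound in~\cite{LGF} is $(4b-2a)\log n+O(\log\log n)$. Corollary~\ref{cor:noisy} treats the case where the syndrome is also corrupted.

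\subsubsection*{General Channels} Our second result, proved in Section~\ref{sec:general}, assumes nothing about the form of the errors.

\begin{theorem}\label{thm:general}
Let $\cE$ be a synchronization channel with inputs $\Sigma_q^n$, where $|\cE(x)|\le r$ and $|\cE^{-1}(y)|\le v$. Suppose $r,v\le\poly(n)$ and both sets can be listed in $\poly(n)$ time. Then $\cE$ has systematic codes with $\poly(n)$-time encoding and decoding and the following redundancies.
\begin{enumerate}
\item $(m+1)\log r+(1+1/m)\log v+O(\log\log n)$ for any fixed integer $m\ge1$, by a deterministic $\poly(n)$-time construction.
\item $2\log r+\log v+O(\log\log n)$, given a table of size $\poly(n)$. With probability $1-o(1)$, a random table works for all channels with these parameters simultaneously.
\end{enumerate}
\end{theorem}

We always have $\Delta\le rv$. When $\Delta$ is of this order, the case $m=1$ is the bound of~\cite{LGF}. Part 1) has a smaller leading term once $v>r^2$, and its ratio to the GV bound tends to one as $\log v/\log r$ grows. Part 2) gives $\frac32\log\Delta$ when $r=v$. Like the list-decodable codes of~\cite{LGF}, it relies on a set family that is not explicit.

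\subsection{Related Work}

\subsubsection*{Systematic Codes}
For one error, redundancy $\log n+O(1)$ is classical~\cite{Lev}. For general $k$, syndrome compression gives the leading coefficient $4k$~\cite{SGB}, and precoding lowers it to $4k-1$ for deletions~\cite{SPCH}. The coefficient for substring edits is $4k$~\cite{LGF,NRBW}. If a long random seed may be fixed in advance, the local algorithm of Chang et al.~\cite{CFGUZ} uses $\Delta+1$ colors on any given explicit graph with high probability. No efficient way to find or verify such a seed is known. The point of Theorem~\ref{thm:main} and of Theorem~\ref{thm:general}, part 1), is that they need none. Part 2) stays within the constant-round framework of~\cite{LGF}, and its table is independent of the graph.

\subsubsection*{Non-Systematic Codes}
Explicit codes with coefficient $2k$ are due to Guruswami and H{\aa}stad for two deletions~\cite{GH}, and to Bui et al.~\cite{BWHV}, Gabrys et al.~\cite{GSY}, and Xie and Chen~\cite{XC} for general $k$. En Gad proved that coefficient $2k-1$ is possible~\cite{EnGadA} and then attained it explicitly~\cite{EnGadB}. This is $\log n$ bits less than in Theorem~\ref{thm:main}, but that encoder rewrites every message that fails a test. En Gad also showed that Varshamov's saving of $\log n$ has an analogue for edits.

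\subsubsection*{Consistent Decompositions and Rounding}
Bhattacharya and Kouck\'y~\cite{BK} give a randomized decomposition that is likely to be consistent on any fixed pair of close strings. We need consistency between $x$ and all of its neighbors. The separation of periodic from nonperiodic windows follows~\cite{KK}. Rounding with a short hint is studied in~\cite{HK,Dun}. Our selection step combines the exponential mechanism~\cite{MT}, the gap property of exponential shifts~\cite{MPX}, and Newman's reduction of randomness~\cite{New}. The use of expanders to give short names to the members of a set goes back to Muchnik's theorem; see~\cite{MRS}.

\subsection{Basic Definitions and Notations}

We write $\Sigma_q=\{0,\dots,q-1\}$, $[M]=\{1,\dots,M\}$, and $u_+=\max(u,0)$. Logarithms have base 2, and $n$ is assumed large. A word of $\Sigma_q^n$ occupies the positions $[0,n)$ and is extended by zeros to all of $\mathbb Z$. An edit leaves the symbols to its left in place.

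Put $K=2k$ and $d=Kl$, so that $d\le\log n$. Distinct words $x,x'\in\Sigma_q^n$ are \emph{neighbors} if at most $K$ $l$-substring edits turn $x$ into $x'$. Confusable words are neighbors, and neighbors differ by at most $d$ edits. Suppose $\kappa\le K$ substring edits suffice. The surviving symbols of $x$ then form intervals separated by at most $\kappa$ breaks. Hence there are \emph{sites} $e_1\le\dots\le e_\kappa$ in $[0,n]$ and a function $\sh$ such that
\begin{equation}\label{eq:align}
x'_{p+\sh(p)}=x_p\quad\text{whenever $p$ is farther than $d$ from every site.}
\end{equation}
The function $\sh$ is constant between consecutive sites, vanishes outside $[e_1,e_\kappa]$, and satisfies $|\sh|\le d$.

An integer $g\le\log\log n$ tending to infinity is fixed after Lemma~\ref{lem:select}. Let $H=\lceil\log_g n\rceil$, and let $P$ be the least power of 4 with $P\ge\lceil\log g\rceil^{10H}\lceil\log n\rceil^{10}$. Set
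\[
W=12P,\qquad L=P^3,\qquad N_h=P^2g^h\ \ (0\le h\le H),\qquad M=2^{\lceil\sqrt{\log n\log P}\rceil}.
\]
Then $P=n^{o(1)}$, $L=M^{o(1)}$, $M=n^{o(1)}$, and $N_H=n^{1+o(1)}$. Constants in Section~\ref{sec:part} are absolute. Those in Section~\ref{sec:codes} may depend on $k$.

\begin{definition}
A \emph{soft label} is a pair $(z,m)$ consisting of a label $z$ and a \emph{margin} $m\in[0,1]$. The distance between $(z,m)$ and $(z',m')$ is $\|m\be_z-m'\be_{z'}\|_\infty$, where $\be_z$ denotes a unit vector. Thus it is $|m-m'|$ if $z=z'$, and $\max(m,m')$ otherwise.

A \emph{rule} is a $\poly(n)$-time function of a string $x$ and a \emph{base point} $a\in\mathbb Z$ that depends only on the sequence $(x_{a+i})_{i\in\mathbb Z}$. A \emph{slide} changes $a$ by one.
\end{definition}

\section{Construction of Robust Partitions}\label{sec:part}

We first identify the positions that can support a cut and construct a single anchor. We then show how to choose many seeds at once, and combine the two steps in a tree.

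\subsection{Active Positions}

The \emph{window} at position $i$ is $w_i=x_{(i-W,i]}$. We call $i$ and $w_i$ \emph{active} if $w_i$ has no period at most $4P$.

\begin{lemma}\label{lem:windows}
The following hold.
\begin{enumerate}
\item Distinct active positions at distance at most $4P$ have different windows.
\item Every maximal interval of active positions has at least $4P$ elements.
\item The string $x$ is determined by its active positions and their windows. An interval of inactive positions has at most $4P$ distinct windows.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Equal windows at distance $p$ have period $p$.

2) Two inactive windows at distance at most $4P$ overlap in at least $8P$ symbols. By the Fine--Wilf theorem, the overlap has the greatest common divisor of their periods as a period, and hence so does their union. All positions between them are therefore inactive.

3) Let $u,u'$ be windows with periods $p,p'\le4P$ that agree in their first $W-1$ symbols. Then $u_W=u_{W-p}=u_{W-p-p'}=u_{W-p'}=u'_W$. So at an inactive position the symbol is determined by the preceding ones, which gives the first claim. It also follows that an inactive interval continues the period of its first window, which gives the second.
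\end{proof}

We will use the following consequence of part 2).
\begin{quote}
$(\ast)$ If an interval has $A$ active positions, then any progression of difference $P$ has $O(A/P+1)$ points in the interval that lie within $4P$ of an active position.
\end{quote}
Indeed, each such point has $4P$ active positions within distance $8P$. These lie in the interval for all but $O(1)$ of the points, and each is counted $O(1)$ times.

\subsection{Anchors}

The next lemma gives statistics that hardly react to an edit, but vary noticeably when the base point moves by $2P$.

\begin{lemma}\label{lem:field}
For each $h$ there is a family of $P^{O(1)}$ rules $\Psi(x,t)$, indexed by a set that does not depend on $h$, with the following properties for some constant $C$.
\begin{enumerate}
\item $|\Psi|\le C$, and $\Psi(x,t)$ reads $x$ only in $[t-CP,t+N_h+CP]$. A slide changes it by at most $C/P$, and an edit changes it by at most $C/\sqrt P$.
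\item If $[a,a+N_h)$ has more than $P^2$ active positions, then $\Psi(x,a+2P)-\Psi(x,a)\ge6$ for at least a $1/C$ fraction of the family.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose independently a set $R$ of windows and a sequence of signs $\xi_c$, $0\le c<N_H$. We require, up to an additive error $P^{-10}$, that each window lies in $R$ with probability $1/(16P)$, that these events are pairwise independent, and that any four signs are uniform. By~\cite{NN,AGHP}, $N$ bits of which any $j$ are $\epsilon$-close to uniform have a sample space of size $(2^j\epsilon^{-1}\log N)^{O(1)}$, and each bit is computable in time polynomial in this size. With $j=O(\log P)$ we get $P^{O(1)}$ choices of $(R,\xi)$.

For $0\le c<N_h/P$, let
\[
\phi_c(t)=\max\bigl(\{0\}\cup\{1-|i-t-cP|/P:\ i\text{ active},\ w_i\in R\}\bigr).
\]
Call $c$ \emph{included at $t$} if $[t,t+cP)$ has at most $P^2$ active positions. For a small constant $\varepsilon$ that is a power of two, define
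\[
Z(t)=\frac1{\sqrt P}\sum_{c\text{ included at }t}\xi_c\phi_c(t),\qquad
\Psi_0(t)=\frac1{\varepsilon P}\sum_{u=0}^{\varepsilon P-1}\clip Z(t+u),
\]
where $\clip$ truncates to $[-1/\varepsilon,1/\varepsilon]$. Then $\Psi_0$ is bounded, reads only the stated range, and changes by $O(1/P)$ under a slide.

An edit alters $O(P)$ consecutive windows and moves the later ones by at most one. So $O(1)$ of the values $\phi_c(t)$ change by at most 1, and the others change by at most $1/P$. By $(\ast)$, the sum has $O(P)$ nonzero terms. The counts that decide inclusion change by $O(P)$, so by $(\ast)$ only $O(1)$ nonzero terms enter or leave. Hence $Z$ and $\Psi_0$ change by $O(1/\sqrt P)$.

For 2), let $Z_0(t)$ be defined like $Z(t)$, but with the indices included at $a$. For $t\in[a,a+3P]$, the same reasoning shows that $Z_0(t)$ has $O(P)$ nonzero terms and that $Z(t)=Z_0(t)+o(1)$. Take moments over $(R,\xi)$. For $t,t'$ in this range, the near independence of the signs gives
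\[
\|Z_0(t)\|_4=O(1),\qquad \|Z_0(t)-Z_0(t')\|_2=O(|t-t'|/P)+o(1).
\]
Since $|u-\clip u|\le\varepsilon u^2$, it follows that
\begin{equation}\label{eq:approx}
\|\Psi_0(t)-Z_0(t)\|_2=O(\varepsilon)+o(1)\qquad\text{for }t\in\{a,a+2P\},
\end{equation}
with an implied constant that does not depend on $\varepsilon$.

If $c^*$ is the last index included at $a$, then $[a,a+c^*P)$ has more than $P^2-P$ active positions. By Lemma~\ref{lem:windows}.2, there are at least $P/3$ included indices $c$ for which the interval $I_c=[a+cP-P/2,a+cP+P/2)$ is entirely active. Fix one. The active positions in $(a+cP-P,a+cP+3P)$ have distinct windows. So with probability at least
\[
P\Bigl(\frac1{16P}-\frac{4P}{(16P)^2}\Bigr)-o(1)=\frac3{64}-o(1),
\]
exactly one of these windows is in $R$, and its position lies in $I_c$. In that case $\phi_c(a)\ge1/2$ and $\phi_c(a+2P)=0$. Summing over $c$ gives $\|Z_0(a+2P)-Z_0(a)\|_2=\Omega(1)$.

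By \eqref{eq:approx}, the same bound holds for $\Psi_0$ when $\varepsilon$ is small. As $\Psi_0$ is bounded, $|\Psi_0(a+2P)-\Psi_0(a)|$ exceeds a positive constant with constant probability. The family consists of a suitable constant multiple of the rules $\pm\Psi_0$.
\end{proof}

\begin{lemma}\label{lem:anchor}
There are a constant $\gamma>0$ and a set $\Theta_0$ of $P^{O(1)}$ seeds such that the following holds for each $h\ge1$. Every $\sigma\in\Theta_0$ defines a rule $A_{h,\sigma}$ that outputs a soft label $(o,m)$. If $o\ne\Stop$ and $m>0$, the rule also specifies an \emph{anchor} $b\in[a,a+2P]$ through its offset from $a$. Furthermore:
\begin{enumerate}
\item The rule reads $x$ only within $O(P)$ of $[a,a+N_h)$. A slide changes its soft label by $O(1/P)$, and an edit changes it by $O(1/\sqrt P)$.
\item If $o=\Stop$ and $m>0$, then $[a,a+N_h)$ has at most $2P^2$ active positions.
\item Let $x'$ be obtained from $x$ by $j\le\log n$ edits, and let $|a-a'|\le\gamma P$. If $(x,a)$ and $(x',a')$ get the same label $o\ne\Stop$ with positive margins, then their anchors differ by $O(j\sqrt P)$. In particular, they coincide when $j=0$.
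\item For every $(x,a)$, at least $99\%$ of the seeds give margin 1 at all $(x,a')$ with $|a'-a|\le\gamma P$.
\end{enumerate}
\end{lemma}

\begin{proof}
A seed consists of a constant number of rules $\Psi$ from Lemma~\ref{lem:field} and a threshold $\tau$ from an evenly spaced grid in $(1,2)$. The possible labels are $\Stop$ and the pairs $(\Psi,\theta)$, where $\Psi$ is in the seed and $\theta$ is an integer with $|\theta|\le C$. Order the labels arbitrarily and give them the scores
\begin{align*}
\mu_{\Stop}&=3-P^{-2}\,|\{\text{active positions in }[a,a+N_h)\}|,\\
\mu_{(\Psi,\theta)}&=\min\{\theta-\Psi(x,a),\ \Psi(x,a+2P)-\theta-1\}.
\end{align*}
For a small constant $c_0$, put
\[
m_o=\min\Bigl\{1,\ \frac{\mu_o-\tau}{c_0},\ \min_{o'<o}\frac{\tau-\mu_{o'}}{c_0}\Bigr\}_+ .
\]
At most one $m_o$ is positive, and the rule outputs that label with margin $m_o$. If there is none, the margin is 0. Part 1) follows from Lemma~\ref{lem:field}. A positive margin forces $\mu_o>1$, which gives 2).

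For $o=(\Psi,\theta)$, let $\pass(u)=\min\{t\ge a:\Psi(x,t)\ge u\}$ and
\[
b=\Bigl\lfloor\int_\theta^{\theta+1}\pass(u)\,du\Bigr\rfloor .
\]
Since $\mu_o>1$, the nondecreasing function $\pass$ takes values in $[a,a+2P]$ for $u\le\theta+2$.

To prove 3), take $\gamma\le1/(2C)$. Both $\Psi(x,\cdot)$ and $\Psi(x',\cdot)$ then stay below $\theta-1/2$ between $a$ and $a'$. So for levels $u\ge\theta-1/2$, it does not matter at which of the two points the search starts. The two functions differ by at most $\eta=Cj/\sqrt P\le1/2$. Therefore $\pass(u-\eta)\le\pass'(u)\le\pass(u+\eta)$ for $u\in[\theta,\theta+1]$, where $\pass'$ refers to $(x',a')$. The two integrals thus differ by at most $2P\eta$.

To prove 4), note that $\mu_{\Stop}\ge2$ unless Lemma~\ref{lem:field}.2 applies. If $\Psi(x,a+2P)-\Psi(x,a)\ge6$, then $\theta=\lceil\Psi(x,a)\rceil+2$ gives score at least 2. With enough rules in the seed, some score is therefore at least 2 with probability at least $0.995$. There are $O(1)$ labels. So if the grid is a fine enough constant-size grid and $c_0$ is small, then $\tau$ is at distance at least $2c_0$ from all scores with probability at least $0.995$. When both events occur and $\gamma$ is small, the margin remains 1 after $\gamma P$ slides.
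\end{proof}

\subsection{Selecting Many Seeds at Once}

In the next lemma, row $i$ of the matrix lists the margins of the $i$-th child of a node under $g^2$ candidate seeds. The goal is a stable choice of one candidate in each row.

\begin{lemma}\label{lem:select}
For every large $g$ there is a set $\Omega$ of size $O(g\log^3g)$ with the following property. Each $\omega\in\Omega$ defines a map $\Sel_\omega$ from matrices $(m_{ij})\in[0,1]^{g\times g^2}$ to soft labels $(J,m)$, where $J=(j_1,\dots,j_g)\in[g^2]^g$, such that:
\begin{enumerate}
\item $m\le4m_{ij_i}$ for every $i$.
\item The outputs on two matrices are at distance $O(\log g)\sum_i\max_j|m_{ij}-m'_{ij}|$.
\item If $m_{if_i}=1$ for all $i$, where $\sum_if_i\le g\log^2g$, then $m=1$ for at least $99\%$ of the $\omega\in\Omega$.
\end{enumerate}
The set $\Omega$ can be computed from $g$.
\end{lemma}

\begin{proof}
Let $\tilde m_{ij}=\min\{m_{ij},\,1-\max_{j'<j}m_{ij'}\}$, where an empty maximum is 0, and let $\beta=20\lceil\log g\rceil$. Each $\omega$ is a table of numbers $\omega(J)$. Define
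\[
u(J)=\omega(J)+\beta\sum_i\tilde m_{ij_i},\qquad
m_J=\min\Bigl\{1,\ 1000\bigl(u(J)-\max_{J'\ne J}u(J')\bigr),\ 4\min_i\tilde m_{ij_i}\Bigr\}_+ .
\]
At most one $m_J$ is positive, and this defines $\Sel_\omega$. Parts 1) and 2) hold for any table.

Assume the hypothesis of 3). Row $i$ of $\tilde m$ vanishes after column $f_i$. It also has an entry at least $1/2$, namely in the first column where $m_{ij}\ge1/2$. Round $\tilde m$ down to multiples of $g^{-2}$ to get $\hat m$. There are only $2^{O(g\log^3g)}$ possible matrices $\hat m$.

Fix $\hat m$ and use it in place of $\tilde m$ in $u$. Draw the $\omega(J)$ independently from the standard Gumbel distribution, and let $\lambda_J=\exp(\beta\sum_i\hat m_{ij_i})$. The tuple $J$ leads all others by at least $\eta\ge0$ with probability
\[
\frac{e^{-\eta}\lambda_J}{e^{-\eta}\lambda_J+\sum_{J'\ne J}\lambda_{J'}}\ \ge\ e^{-\eta}\frac{\lambda_J}{\sum_{J'}\lambda_{J'}} .
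\]
So the maximizer leads by $0.002$ with probability at least $0.998$. Taking $\eta=0$ shows that its coordinates are independent, with $\Pr[j_i=j]$ proportional to $e^{\beta\hat m_{ij}}$. Hence some $\hat m_{ij_i}$ is below $1/4$ with probability at most $g^3e^{-\beta/5}=o(1)$.

By Hoeffding's inequality and a union bound, there are $O(g\log^3g)$ tables such that, for every $\hat m$, at least $99\%$ of them give a lead of $0.002$ and $\min_i\hat m_{ij_i}\ge1/4$. The tables can be made rational while keeping a lead of $0.0015$. This is a finite condition, so exhaustive search finds such tables. Passing from $\hat m$ back to $\tilde m$ changes each $u(J)$ by at most $\beta/g=o(1)$, which proves 3).
\end{proof}

We let $g$ be the largest integer at most $\log\log n$ for which this search ends within $n$ steps. Then $g\to\infty$, and $g$ and $\Omega$ are found in polynomial time.

\subsection{From Anchors to Partitions}

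Let $\Theta_h=\Theta_{h-1}\times\Omega$. Then
\begin{equation}\label{eq:hint}
|\Theta_H|=P^{O(1)}\bigl(O(g\log^3g)\bigr)^H=n^{1+o(1)}.
\end{equation}

Candidate seeds are drawn from expanders. For all $N$ and $D\ge3$, one can construct in time $\poly(N,D)$ a $D$-regular bipartite multigraph with $N$ vertices on each side and second singular value at most $2\sqrt{D-1}$~\cite{MSS,Coh}. In such a graph, at most a $4/D$ fraction of the left vertices have no neighbor in a given set containing half of the right vertices. Take these graphs on two copies of $\Theta_{h-1}$, for $D=4,8,16,\dots$. Concatenate the neighbor lists of $s$, and call the first $g^2$ entries $\Gamma_1(s),\dots,\Gamma_{g^2}(s)$. For $j\ge4$, the first $j$ entries contain a complete list with $D\ge j/4$. Thus, for every set $Y\subseteq\Theta_{h-1}$ of density at least $1/2$,
\begin{equation}\label{eq:tail}
\Pr_s[\Gamma_1(s),\dots,\Gamma_j(s)\notin Y]\le16/j .
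\end{equation}

\begin{construction}\label{con:tree}
We define rules $S_{h,s}$ for $s\in\Theta_h$. The rule $S_{0,s}$ outputs $(\Stop,1)$. For $h\ge1$, write $s=(s^-,\omega)$, and let $\sigma$ be the $\Theta_0$-coordinate of $s^-$.
\begin{enumerate}
\item Compute $(o,m)=A_{h,\sigma}(x,a)$. If $o=\Stop$ or $m=0$, output $(o,m)$. Otherwise let $b$ be the anchor.
\item For $i\in[g]$ and $j\in[g^2]$, compute $(z_{ij},m_{ij})=S_{h-1,\Gamma_j(s^-)}\bigl(x,\,b+(i-1)N_{h-1}\bigr)$.
\item Let $(J,m')=\Sel_\omega((m_{ij}))$. Output the label $(o,J,z_{1j_1},\dots,z_{gj_g})$ with margin $\min(m,m')$.
\end{enumerate}
\end{construction}

The recursion makes $O(g^{3H})=n^{3+o(1)}$ calls, so it takes polynomial time. Call $s$ \emph{good at} $(x,a)$ if $S_{h,s}(x,a')$ has margin 1 whenever $|a'-a|\le\gamma P$.

\begin{lemma}\label{lem:tree}
For every $h\le H$:
\begin{enumerate}
\item An edit changes $S_{h,s}(x,a)$ by at most $1/\log^2n$.
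\item At every $(x,a)$, at least half of the seeds in $\Theta_h$ are good.
\end{enumerate}
\end{lemma}

\begin{proof}
1) We first show that a slide changes $S_{h,s}$ by $O(1/P)$, with a constant that does not depend on $h$. If $A_{h,\sigma}$ keeps its label and both margins are positive, then the anchor, if any, does not move, and only $m$ changes. Otherwise both output margins are $O(1/P)$.

Let $\delta_h$ be the largest change caused by an edit. As before, the change is $O(1/\sqrt P)$ unless $A_{h,\sigma}$ keeps a label other than $\Stop$ with positive margins. In that case $b$ moves by $O(\sqrt P)$.

By induction, a rule at height $h-1$ reads only within $O(hP)\le P^2/4$ of its interval of length $N_{h-1}\ge P^2$. So the edit falls in the range of at most two of the $g$ children. On every other child it acts as a slide or not at all. Adding the slides due to the movement of $b$, we find that the largest changes of a soft label in each row sum to at most
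\[
\delta=2\delta_{h-1}+O(g/\sqrt P).
\]
By Lemma~\ref{lem:select}.2, $(J,m')$ changes by $O(\delta\log g)$. If $J$ stays the same but some label $z_{ij_i}$ changes, then $m_{ij_i}\le\delta$ before and after the edit, and both output margins are at most $4\delta$. Hence $\delta_h=O(\log g)(\delta_{h-1}+g/\sqrt P)$. Since $\delta_0=0$, we get $\delta_h\le(\log g)^{2H}g/\sqrt P\le1/\log^2n$.

2) We use induction on $h$, the case $h=0$ being clear. Choose $O(1)$ points $a_\nu$ such that every point of $[a,a+2P]$ is within $\gamma P$ of one of them. Let $f_{i,\nu}$ be the first $j$ for which $\Gamma_j(s^-)$ is good at $(x,a_\nu+(i-1)N_{h-1})$, or $g^2$ if there is none. These base points do not depend on the seed, so \eqref{eq:tail} gives $\mathbb E f_{i,\nu}=O(\log g)$. By Markov's inequality, $\sum_{i,\nu}f_{i,\nu}\le g\log^2g$ with probability $1-o(1)$.

Fix $s^-$ for which this inequality and the conclusion of Lemma~\ref{lem:anchor}.4 both hold. By Lemma~\ref{lem:anchor}, the label $o$ and the anchor $b$ are the same for all $a'$ within $\gamma P$ of $a$. If $o=\Stop$, then $s$ is good for every $\omega$. Otherwise choose $\nu$ with $|b-a_\nu|\le\gamma P$. The matrix in step 2 does not depend on $a'$ or $\omega$, and it satisfies the hypothesis of Lemma~\ref{lem:select}.3 with $f_i=f_{i,\nu}$. So $s$ is good for $99\%$ of the $\omega$. Altogether, a fraction at least $0.98-o(1)$ of the seeds is good.
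\end{proof}

The \emph{hint} of $x\in\Sigma_q^n$ is the first $s\in\Theta_H$ for which $S_{H,s}(x,0)$ has margin 1. It exists by Lemma~\ref{lem:tree}, and by \eqref{eq:hint} it is found in polynomial time.

\begin{lemma}[Robust partition]\label{lem:partition}
From $x\in\Sigma_q^n$ one can compute in polynomial time \emph{nominal cuts} $\bar t_0<\dots<\bar t_{B+1}$ and \emph{cuts} $t_0<\dots<t_{B+1}$ such that:
\begin{enumerate}
\item $t_0=\bar t_0=-P^2$, $t_{B+1}=\bar t_{B+1}=N_H$, $\bar t_{j+1}-\bar t_j\ge P^2$, and $0\le t_j-\bar t_j\le P^2/4$.
\item Each \emph{block} $[t_j,t_{j+1})$ has at most $L$ active positions.
\item A neighbor $x'$ with the same hint has the same nominal cuts. For $1\le j\le B$, if no site lies in $[\bar t_j-P^2/2,\bar t_{j+1}+P^2/2]$, then $t'_j=t_j+\sh(t_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Run Construction~\ref{con:tree} at $(x,0)$ with the hint, and keep only the selected calls. They form a tree whose leaves have label $\Stop$ and whose other nodes have $g$ children. By Lemma~\ref{lem:select}.1, all margins in this tree are positive.

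Give the root the nominal interval $[0,N_H)$, which contains all active positions. Divide the nominal interval of each internal node equally among its children. The base point and the anchor of a node exceed its nominal left endpoint by at most $2PH$. A \emph{twig} is an internal node all of whose children are leaves. Twigs have disjoint nominal intervals. Let $\bar t_1,\dots,\bar t_B$ be their left endpoints, and let $t_1,\dots,t_B$ be their anchors. This gives 1).

By Lemma~\ref{lem:anchor}.2, the nominal interval of a leaf has at most $3P^2$ active positions. The nominal interval of an internal node contains that of a twig, and so contains a nominal cut. If it meets $[\bar t_j,\bar t_{j+1})$, it must therefore contain $\bar t_j$ or $\bar t_{j+1}$. At most $2H$ internal nodes do so. Hence at most $2gH$ leaves meet $[\bar t_j,\bar t_{j+1})$, and block $j$ has at most $6gHP^2+P^2\le L$ active positions.

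For 3), both root margins are 1, and the two soft labels are at distance at most $d/\log^2n<1$. So the root labels are equal. The hint and the root label determine the shape of the tree and the seed and label at each node. In particular, the nominal cuts agree.

Apply Lemma~\ref{lem:anchor}.3 from the root downward. It shows that corresponding anchors, and hence corresponding base points, differ by $O(d\sqrt P)\le\gamma P/2$. Let $a,a'$ be the base points of twig $j$, and put $u=\sh(t_j)$. If no site lies in the stated range, then by \eqref{eq:align} the anchor rule reads the same symbols at $(x',a')$ as at $(x,a'-u)$. Thus $(x,a'-u)$ has anchor $t'_j-u$ and the same label as $(x,a)$, with positive margin. Lemma~\ref{lem:anchor}.3 with no edits gives $t'_j-u=t_j$.
\end{proof}

\section{Codes Correcting a Constant Number of Substring Edits}\label{sec:codes}

We now map each word to a vector so that neighbors with the same hint differ by an almost sparse vector. Short checksums record the content of the blocks. A block may contain long periodic stretches, so a second group of coordinates records roughly where its active positions lie. We then hash this vector linearly.

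\subsection{Block Checksums}

The \emph{content} of a block $[t,t')$ is the word $u=x_{(t-W,t')}$. Its \emph{skeleton} is the list of pairs $((p-t)\bmod4M,\ w_p)$, taken over the active positions $p$ of the block in increasing order.

\begin{lemma}\label{lem:checksum}
There is a polynomial-time function $\chi$ of the content of a block, with values in a fixed set of size $(Mq^l)^{O(1)}=n^{o(1)}$, that has the following property. If two neighbors have the same hint and the same checksum $\chi$ in every block, then they have the same cuts and the same skeletons.
\end{lemma}

\begin{proof}
A \emph{variant} of a content $u$ is a word of length $|u|$ made of at most $2K+3$ pieces, each of which is a substring of $u$ or a word of length at most $d$. The variants can be listed in polynomial time.

We claim that they have only $(Mq^l)^{O(1)}$ distinct skeletons. The windows inside one piece copied from $u$ contribute a consecutive part of the skeleton of $u$, with all residues translated equally. This leaves at most $4M(L+1)^2$ choices per piece. The remaining positions form $O(1)$ intervals of length $O(W)$. For each interval, it suffices to give its length, its first position modulo $4M$, and the $O(W)$ symbols covered by its windows. These symbols form a concatenation of $O(1)$ words of length at most $d$ and $O(1)$ substrings of windows of $u$. By Lemma~\ref{lem:windows}.3, $u$ has at most $L+4P(L+1)$ distinct windows. The claim follows.

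We now use one round of Linial's recoloring~\cite{Lin}, as in~\cite{LGF}. Encode skeletons injectively as polynomials with coefficients in $\{0,1\}$ and degree $(Mq^l)^{O(1)}$, and write $f_u$ for the polynomial of the skeleton of $u$. Over a large enough prime field of size $(Mq^l)^{O(1)}$, there is a point $\alpha$ at which $f_u$ differs from every polynomial $f_{u'}\ne f_u$ of a variant $u'$. Take the least such point and set
\[
\chi(u)=\bigl(|u|\bmod4M,\ \alpha,\ f_u(\alpha)\bigr).
\]

Suppose all checksums of $x$ and $x'$ agree. Corresponding cuts are then congruent modulo $4M$ and differ by at most $P^2/4$, so they are equal. Corresponding contents $u,u'$ thus occupy the same interval. Apart from its first and last $d$ symbols, $u'$ consists of at most $K+1$ substrings of $u$ and at most $K$ inserted words. So $u'$ is a variant of $u$, and $\chi(u)=\chi(u')$ forces equal skeletons.
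\end{proof}

\subsection{From Edits to Sparse Patterns}

Fix the nominal cuts. We use vectors with two kinds of coordinates, in the following order. First comes a \emph{block coordinate} $(j,\chi)$ for each block $j$ and each checksum value $\chi$. Then comes a \emph{position coordinate} $i$ for each integer $|i|\le N_H/M+2$, in increasing order. For a position $p$, let
\[
\Lambda(p)=\sum_i(1-|p/M-i|)_+\,\be_i .
\]
This vector has total weight 1 on two consecutive position coordinates, and $\|\Lambda(p)-\Lambda(p')\|_1\le2|p-p'|/M$. For $p$ in block $j$, put $\tilde p=p-t_j+\bar t_j$. Writing $\chi_j$ for the checksum of block $j$, define
\[
X(x)=\sum_j\be_{(j,\chi_j)}+\sum_{p\text{ active}}\Lambda(\tilde p).
\]

\begin{definition}
Let $2\le\kappa\le K$ and $e_1,\dots,e_\kappa\in[0,n]$. Block $j$ is \emph{dirty} if some $e_i$ lies in $[\bar t_{j-1},\bar t_{j+3})$, where nominal cuts with indices out of range are taken to be infinite. A \emph{pattern of order $\kappa$} is a vector
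\begin{equation}\label{eq:pattern}
\pi=\sum_{j\text{ dirty}}\bigl(\be_{(j,\chi'_j)}-\be_{(j,\chi_j)}\bigr)+\sum_{i=1}^{\kappa}c_i\Lambda(e_i)
\end{equation}
with $\|\pi\|_1\ge1/2$, where $\chi_j,\chi'_j$ are arbitrary checksum values and the $c_i$ are integers with $|c_i|\le7W$.
\end{definition}

At most $4K$ blocks are dirty. So a pattern has at most $10K$ nonzero entries, and one of them has absolute value at least $1/(20K)$. The set of patterns depends only on the nominal cuts, and it can be listed in polynomial time.

\begin{lemma}\label{lem:sparse}
Let $x,x'$ be neighbors with the same hint that differ by at most $\kappa$ substring edits. Then $\|X(x')-X(x)-\pi\|_1=O(L^2/M)$ for some pattern $\pi$ of order $\kappa$.
\end{lemma}

\begin{proof}
Take the sites as $e_1,\dots,e_\kappa$. The two outermost cuts are fixed and have shift zero. So by Lemma~\ref{lem:partition}.3, a block that is not dirty is merely translated. It contributes equally to $X(x)$ and $X(x')$.

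Match each active position $p$ of $x$ that is farther than $2W$ from all sites with the active position $p+\sh(p)$ of $x'$. At most $4KL$ matched pairs lie in dirty blocks, and in each pair the two values of $\tilde p$ differ by at most $L$. Every unmatched active position of either word is within $3W$ of a site. Replacing its $\tilde p$ by the nearest site moves it by at most $L$. This gives a vector $\pi$ of the form \eqref{eq:pattern}, with error $O(L^2/M)=o(1)$.

It remains to check that $\|\pi\|_1\ge1/2$. We show that $\|X(x')-X(x)\|_1\ge1$. This is clear if some checksum differs. Otherwise the cuts and skeletons agree, by Lemma~\ref{lem:checksum}. So for each $\nu$, the $\nu$-th active positions $p_\nu$ and $p'_\nu$ of the two words have equal windows and are congruent modulo $4M$. Since $x\ne x'$, Lemma~\ref{lem:windows}.3 gives an index with $p_\nu\ne p'_\nu$, say $p'_\nu\ge p_\nu+4M$. Let $i=\lceil p_\nu/M\rceil+1$. Since $|\tilde p-p|\le M$ always, the position coordinates up to $i$ sum to at least $\nu$ in $X(x)$, and to at most $\nu-1$ in $X(x')$.
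\end{proof}

\subsection{Construction of the Codes}

We assign a column to each coordinate so that no pattern is mapped near zero. A union bound over all patterns of order $\kappa$ would need $\kappa\log n$ bits. We save $\log n$ bits by charging each pattern to one of its last coordinates.

\begin{lemma}\label{lem:columns}
There are integers $T_2\le\dots\le T_K$, independent of the nominal cuts, with $T_\kappa\log M=(\kappa-1+o(1))\log n$ and the following property. From the nominal cuts one can compute in polynomial time a column $\bh_u\in[M]^{T_K}$ for each coordinate $u$ such that, for every pattern $\pi$ of order $\kappa$, one of the first $T_\kappa$ entries of $\sum_u\pi_u\bh_u$ exceeds $L^3$ in absolute value.
\end{lemma}

\begin{proof}
Fix one representation \eqref{eq:pattern} for each pattern of each order. We divide the patterns into classes $\cP_u$, one for each coordinate $u$, and a further class $\cP_*$.
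\begin{itemize}
\item Suppose all $c_i$ vanish. Put $\pi$ in $\cP_u$, where $u$ is its last nonzero coordinate. Such a pattern is determined by $O(1)$ checksums and the intervals $[\bar t_j,\bar t_{j+1})$ that contain the $e_i$. Given $u$, one of these intervals has at most four choices.
\item Suppose some $c_i$ is nonzero and the $e_i$ are pairwise more than $2M$ apart. The vectors $\Lambda(e_i)$ then have disjoint supports. Take the largest $e_i$ with $c_i\ne0$, and put $\pi$ in $\cP_u$ for a coordinate $u$ with $\Lambda(e_i)_u\ge1/2$. Given $u$, this $e_i$ has at most $2M$ choices.
\item Put all other patterns in $\cP_*$. Here two of the $e_i$ are within $2M$ of each other.
\end{itemize}
Each class therefore has at most $U_\kappa=n^{\kappa-1}(Mq^l)^{O(1)}$ patterns of order $\kappa$. A pattern in $\cP_u$ has $|\pi_u|\ge1/2$ and vanishes beyond the next coordinate $u+1$. Let $p_\kappa=(L^4/M)^{T_\kappa}$, where $T_\kappa$ is the least integer with $K2^{10K}U_\kappa p_\kappa<1$. Since $L=M^{o(1)}$ and $M=n^{o(1)}$, the integer $T_\kappa$ has the stated size. Put $\zeta=\sum_\kappa U_\kappa p_\kappa$, so that $\zeta<2^{-10K}$.

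Say that $\pi$ \emph{fails} if it violates the conclusion. We fix the columns in order. Let $p(\pi)$ be the probability that $\pi$ fails when the columns not yet fixed are uniform. It can be computed in polynomial time, because the rows are independent and each involves at most $10K$ variables. As long as some column with $|\pi_u|\ge1/(20K)$ is not fixed, each row has absolute value at most $L^3$ with probability at most $(40KL^3+1)/M\le L^4/M$. Hence $p(\pi)\le p_\kappa$ at that time.

Let $f(\pi)$ be the number of nonzero coordinates of $\pi$ whose columns are not yet fixed, and set
\[
E_u=\sum_{\pi\in\cP_u}p(\pi),\qquad E_*=\sum_{\pi\in\cP_*}2^{f(\pi)}p(\pi).
\]
Initially $E_*\le2^{10K}\zeta<1$. Just before $\bh_u$ is fixed, $E_u\le\zeta$, whatever the earlier choices were.

By Markov's inequality, at least half of the values of $\bh_u$ increase neither $E_u$ nor $E_{u-1}$ by more than a factor of four. On average over these values, each $p(\pi)$ with $\pi_u\ne0$ at most doubles, while $f(\pi)$ drops by one. So one of these values does not increase $E_*$. We find it by trying all $M^{T_K}=\poly(n)$ values.

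The sum $E_u$ no longer changes once $\bh_{u+1}$ is fixed. At the end, therefore, $E_u\le16\zeta<1$ for all $u$, and $E_*<1$. Every $p(\pi)$ is now 0 or 1, so no pattern fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $x$, compute its hint $s(x)$, its cuts, the vector $X(x)$, and the columns for its nominal cuts. Define
\[
\Phi(x)=\Bigl(s(x),\ \Bigl\lfloor\sum_uX(x)_u\,\bh_u\Bigr\rfloor\bmod LM\Bigr),
\]
where the floor and the reduction are applied to each entry. Fix $1\le a\le k$. By \eqref{eq:hint} and Lemma~\ref{lem:columns}, the hint and the first $T_{2a}$ entries occupy
\[
(1+o(1))\log n+(2a-1+o(1))\log n=(2a+o(1))\log n
\]
bits.

Let $x\ne x'$ be confusable under $a$ substring edits, and suppose their hints agree. Then they use the same columns. By Lemma~\ref{lem:sparse}, their two sums differ by $\sum_u\pi_u\bh_u$ for a pattern $\pi$ of order $2a$, up to $O(L^2)$ in each entry. In one of the first $T_{2a}$ entries, the difference therefore has absolute value at least $L^3-O(L^2)\ge1$. It is also at most $M\|\pi\|_1+O(L^2)=O(WM)$, which is less than $LM-1$. So the floors of these entries are different modulo $LM$.

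Thus this prefix of $\Phi$ properly colors the confusion graph for $a$ errors. To decode $y$, list the $n^{a+o(1)}$ inputs that can produce $y$, and return the only one whose syndrome has the given prefix.
\end{proof}

\begin{corollary}\label{cor:noisy}
For fixed $k$ and $q$, there is a systematic code with $n$ message symbols that corrects $k$ edits anywhere in the codeword. It has $(2k+o(1))\log n$ bits of redundancy and deterministic polynomial-time construction, encoding, and decoding.
\end{corollary}

\begin{proof}
We use the following lemma from the appendix of~\cite{LGF}. If $\Phi$ and $\Phi_1$ properly color the $k$-edit confusion graphs on words of lengths $n$ and $|\Phi(x)|$, then the words $(x,\Phi(x),\mathrm{Rep}_{2k+1}(\Phi_1(\Phi(x))))$ form a code correcting $k$ edits. Here $\mathrm{Rep}_{2k+1}$ repeats each symbol $2k+1$ times. Take both colorings from Theorem~\ref{thm:main}, written over $\Sigma_q$. The last part then has length $O(\log\log n)$.
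\end{proof}

\section{Codes for General Channels}\label{sec:general}

In Linial's recoloring, a vertex discards every color that some neighbor might use. This is wasteful inside a clique $\cE^{-1}(y)$. All its members can see the whole clique, so they can agree on which of them gives way. A family with good expansion can then replace a cover-free family.

\begin{lemma}\label{lem:peel}
Let $\cE$ be as in Theorem~\ref{thm:general}, and let $c:\Sigma_q^n\to[N]$ be a proper coloring of its confusion graph that is computable in polynomial time. Let $F_1,\dots,F_N\subseteq[t]$ be sets of size $D>2\lambda r$, each of which can be listed in polynomial time. Suppose that any $j\le v$ of them have a union of size at least $j(D-\lambda)$. Then some proper coloring with $t$ colors is computable in polynomial time.
\end{lemma}

\begin{proof}
Among any $j\le v$ of the sets, at least $2j(D-\lambda)-jD=j(D-2\lambda)$ elements are covered exactly once. So one of the sets shares at most $2\lambda$ elements with the others.

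For each output $y$, start with the sets $F_{c(x)}$, $x\in\cE^{-1}(y)$, and repeatedly remove the one of least index that has this property. This orders $\cE^{-1}(y)$. We say that $y$ \emph{forbids} to $x$ the elements of $F_{c(x)}$ that lie in the set of a later member. There are at most $2\lambda$ of them.

Since $x$ has at most $r$ outputs, some element of $F_{c(x)}$ is never forbidden to $x$. The least such element is its new color. If $x$ precedes $x'$ in $\cE^{-1}(y)$, then the new color of $x$ lies outside $F_{c(x')}$, so the two new colors differ.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The main theorem of~\cite{LGF} provides $c$ with $N=\poly(n)$, and we may assume $N\ge n$. It remains to supply the sets for Lemma~\ref{lem:peel}. Decoding is again by listing $\cE^{-1}(y)$.

1) We use the expanders of Guruswami, Umans, and Vadhan~\cite[Theorem~3.3]{GUV}. For a power of two $Q$ and positive integers $n',m,h$, they give explicit subsets of $\mathbb F_Q^{m+1}$ of size $Q$, indexed by $\mathbb F_Q^{n'}$, such that any $j\le h^m$ of them cover at least $j(Q-(n'-1)(h-1)m)$ elements. Take $n'=\lceil\log N\rceil$, $h=\lceil v^{1/m}\rceil$, and $\lambda=n'hm$. Let $Q$ be the least power of two above $2\lambda r$. Then $t=Q^{m+1}=O(rv^{1/m}\log n)^{m+1}$.

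2) Let $\lambda=\lceil\log N\rceil$ and $D=2\lambda r+1$. Put $F_i=\{(a,z_{ia}):a\in[D]\}$, where the entries $z_{ia}$ of the table are independent and uniform in $[Dv]$. Reveal the elements of $j\le v$ given sets one at a time. Each repeats an earlier element with conditional probability at most $1/D$. So there are at least $j\lambda$ repeats with probability at most
\[
\binom{jD}{j\lambda}D^{-j\lambda}\le(e/\lambda)^{j\lambda}\le N^{-2j}.
\]
A union bound over $j$ and the at most $N^j$ choices of sets gives failure probability $o(1)$. The required property does not involve the channel, and $t=D^2v=O(r^2v\log^2n)$.
\end{proof}

\section{Conclusion}

We showed that the factor of two in the theorem of Li, Gabrys, and Farnoud can be removed for any constant number of short substring edits. The code remains systematic, and all algorithms remain deterministic and polynomial. The syndromes can be extended to more errors with no loss in the leading term. For general channels, we reduced the redundancy by letting the preimages of each output divide the available colors among themselves.

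We do not reach the GV bound deterministically for every explicit confusion graph, and this remains open. An explicit table for Theorem~\ref{thm:general}, part 2), would be a step toward it. For edits, our $o(1)$ term decays very slowly, and the hint is the only leading-order gap between Theorem~\ref{thm:main} and the coefficient $2k-1$ of the non-systematic codes in~\cite{EnGadB}.

\end{document}
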